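\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathrm d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Stability of maximal drift under a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brownian motion on a complete $n$-manifold with $\Ric\geqslant-(n-1)$ escapes with speed at most $n-1$. For regular covers of closed manifolds, a theorem of Ledrappier and Wang shows that only hyperbolic space attains this speed. We prove that almost maximal speed forces most points to have large, almost hyperbolic neighbourhoods. There is no hypothesis on diameter, volume or injectivity radius, and the constants depend only on the dimension and the accuracy required. The group action can be dropped too: the result holds for all stationary random manifolds. The proof classifies the stationary random $\mathrm{RCD}$ spaces of maximal speed. Some of these are collapsed, and we show that they are not limits of stationary random manifolds.
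\end{abstract}

\section{Summary of contents}

This article concerns manifolds on which Brownian motion escapes almost as fast as a lower Ricci bound allows. In \S\ref{motivation} we state the problem and discuss earlier work. In \S\ref{background} we list the facts about metric measure spaces that we use. The following results are proved in \S\ref{new}.
\begin{itemize}
\item Theorem~\ref{classification}: a stationary random $\mathrm{RCD}(-(N-1),N)$ space has drift $N-1$ exactly when it almost surely belongs to an explicit finite list of weighted hyperbolic spaces.
\item Theorem~\ref{stability}: a stationary random $n$-manifold with $\Ric\geqslant-(n-1)$ and drift close to $n-1$ is, with high probability, close to $\HH^n$ on a large ball. If the drift equals $n-1$ then it is $\HH^n$.
\item Corollary~\ref{covers}: the same holds with the Kaimanovich entropy or the bottom of the spectrum in place of the drift. It applies in particular to every regular cover of a manifold of finite volume.
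\end{itemize}

Three limitations should be made clear. The problem we answer, Question~\ref{question}, is a natural sequel to \cite{LW,CRX}, but we do not know it to have been posed in print. We do not treat the finite volume problem for \emph{volume entropy} posed by Jin and Zhu \cite[Problem~6.5]{JZ}, whose hypothesis is weaker than maximal drift. Finally, our constants come from compactness and are not effective.

\section{Motivation}\label{motivation}

\subsection{Rigidity for covers of closed manifolds}

Throughout, manifolds are complete, connected and of dimension $n\geqslant2$. Brownian motion $B_t$ is generated by $\Delta$, and $p_t$ is the kernel of $P_t=e^{t\Delta}$.

Let $M$ be a regular cover of a closed manifold. Four numbers measure its size at infinity. They are the bottom $\lambda_0$ of the spectrum of $-\Delta$, and the drift, the Kaimanovich entropy and the volume entropy:
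\[
\ell=\lim_{t\to\infty}\frac{\E\,d(o,B_t)}{t},\qquad
\beta=\lim_{t\to\infty}\frac{-\E\log p_t(o,B_t)}{t},\qquad
v=\lim_{r\to\infty}\frac{\log\Vol B(o,r)}{r}.
\]
By work of Guivarc'h, Kaimanovich and Ledrappier they satisfy $4\lambda_0\leqslant\beta\leqslant\ell v$ and $\ell\leqslant v$; see \cite{LW}. If $\Ric\geqslant-(n-1)$ then $v\leqslant n-1$.

\begin{theorem}[Ledrappier--Wang \cite{LW}]\label{LW}
If $\Ric\geqslant-(n-1)$ and $v=n-1$, then $M$ has constant curvature $-1$.
\end{theorem}

The corresponding result for $\lambda_0$ is due to Wang \cite{Wang}, and Liu \cite{Liu} gave a short proof of Theorem~\ref{LW}. Chen, Rong and Xu \cite{CRX} proved a stable version: a closed manifold with $\Ric\geqslant-(n-1)$ and diameter at most $D$, whose universal cover has $v\geqslant n-1-\delta(n,D)$, is diffeomorphic and Gromov--Hausdorff close to a hyperbolic manifold. Connell et al.\ \cite{CDNPSW} extended Theorem~\ref{LW} to compact $\mathrm{RCD}$ spaces.

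Two examples show what is lost without the diameter bound.
\begin{enumerate}
\item The manifold need not carry a hyperbolic metric. For $n\geqslant4$ and any $\eta>0$, Gromov and Thurston \cite{GT} give closed manifolds with curvature in $[-1,-1+\eta]$ and no metric of constant curvature. All four invariants of their universal covers are almost maximal.
\item Almost maximal \emph{volume} entropy says nothing about a typical point. Cut a hyperbolic surface of genus two along a simple closed geodesic of length $a$, insert a flat cylinder of length $a^{-2}$, and smooth the metric keeping the curvature at least $-1$. As $a\to0$, the critical exponents of the hyperbolic pieces tend to $1$, and hence so does $v$. But the flat cylinder carries nearly all of the area.
\end{enumerate}
The drift does take account of the whole manifold. So the statement to hope for is that almost maximal drift controls the geometry at most points.

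\subsection{Stationary random manifolds}

Such a statement makes sense with no group action at all. The following notion is due to Lessa \cite{Lessa}.

\begin{definition}
A random pointed manifold $(M,o)$ is \emph{stationary} if $(M,B_t)$ has the same law as $(M,o)$ for every $t>0$, where $B_0=o$. Its \emph{drift} is $\ell=\lim t^{-1}\E\,d(o,B_t)$, the expectation being over both the manifold and the path.
\end{definition}

A regular cover of a manifold of finite volume with a lower Ricci bound is stationary, if $o$ is a lift of a uniformly distributed point of the base. More general examples are unimodular random manifolds \cite{AB} with a lower Ricci bound, and the leaf through a random point of a compact foliated manifold equipped with a harmonic measure. In the last case the process $(M,B_t)$ need not be reversible.

\begin{definition}
A point $o\in M^n$ is \emph{$\epsilon$-hyperbolic} if the closed ball of radius $1/\epsilon$ about $o$ is within pointed Gromov--Hausdorff distance $\epsilon$ of the ball of the same radius in $\HH^n$, and has at least $1-\epsilon$ times its volume.
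\end{definition}

\begin{question}\label{question}
Let $(M,o)$ be a stationary random $n$-manifold with $\Ric\geqslant-(n-1)$. Is there $\delta=\delta(n,\epsilon)>0$ such that $\ell\geqslant n-1-\delta$ implies that $o$ is $\epsilon$-hyperbolic with probability at least $1-\epsilon$?
\end{question}

We will show that there is. As in \cite{LW,Liu,CDNPSW}, the first step is to find a Busemann function of constant Laplacian, which splits the space as a warped product. Those articles then use cocompactness to see that the cross-section is Euclidean. We use instead the fact that Brownian motion converges to a regular point of the cross-section. This leaves a number of collapsed extremal spaces, which do not occur in the cocompact theory. We exclude them by following the volume of the unit ball along the Brownian path.

\section{Background on RCD spaces}\label{background}

\subsection{Compactness, heat kernels and splitting}

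Fix a real number $N\geqslant2$. Let $\cR$ be the set of isomorphism classes of pointed $\mathrm{RCD}(-(N-1),N)$ spaces $(X,d,\m,o)$, where $\m$ has full support and is defined up to a constant factor. We normalise by $\m(B(o,1))=1$ and give $\cR$ the pointed measured Gromov--Hausdorff topology. When $N=n$, it contains all $n$-manifolds with $\Ric\geqslant-(n-1)$. We use the following standard facts.

\begin{enumerate}
\item[(a)] $\cR$ is compact and metrisable \cite{GMS}. Its elements are proper geodesic spaces of Hausdorff dimension at most $N$. They satisfy the Bishop--Gromov inequality, and spheres of positive radius have measure zero \cite{Sturm}. For a Lipschitz function $u$, the weak gradient $|\nabla u|$ equals the local Lipschitz constant almost everywhere \cite{Cheeger}.

\item[(b)] The heat kernel is positive, continuous and has total mass one. For $t\leqslant T$ it satisfies
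\[
p_t(x,y)\leqslant C\,\m(B(x,\sqrt t))^{-1}e^{-d(x,y)^2/5t}
\]
with $C=C(N,T)$ \cite{JLZ}. By Bishop--Gromov, $\int d(x,y)^2p_t(x,y)\,\dd\m(y)$ is therefore bounded in terms of $N$ and $T$.

\item[(c)] If $(X_i,o_i)\to(X,o)$ and $x_i\to x$, then $p_t(x_i,\cdot)\m_i\to p_t(x,\cdot)\m$ weakly \cite{GMS,AHT}. Together with (b) this has the following consequence. Suppose $|f_i|\leqslant C(1+d(o_i,\cdot))$, and $f_i(y_i)\to f(y)$ whenever $y_i\to y$. Then $P_tf_i(x_i)\to P_tf(x)$.

\item[(d)] If $r=d(z,\cdot)$ then $\Delta(r^2/2)\leqslant 1+(N-1)r\coth r$ in the sense of measures \cite{Gigli}.

\item[(e)] At almost every point of a finite dimensional $\mathrm{RCD}$ space, the rescalings of the space converge to some $\R^k$ with a multiple of Lebesgue measure \cite{MN}.
\end{enumerate}

Given a geodesic metric measure space $(X',d',\m')$, write $W(X')$ for $\R\times X'$ with the warped metric $\dd s^2+e^{2s}(d')^2$ and the measure $e^{(N-1)s}\dd s\otimes\m'$. Explicitly,
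\begin{equation}\label{distance}
\cosh d\big((s,y),(s',y')\big)=\cosh(s-s')+\tfrac12e^{s+s'}d'(y,y')^2 .
\end{equation}

\begin{theorem}[{\cite[Theorem~1.2]{CDNPSW}}]\label{splitting}
Let $X$ be an $\mathrm{RCD}(-(N-1),N)$ space carrying a Lipschitz function $u$ with $|\nabla u|=1$ almost everywhere and $\Delta u=N-1$. Then $X$ is isomorphic to $W(X')$ for an $\mathrm{RCD}(0,N)$ space $X'$, possibly a point.
\end{theorem}

\subsection{Stationary measures}

For a bounded Borel function $F$ on $\cR$, put
\[
Q_tF(X,o)=\int_XF(X,y)\,p_t(o,y)\,\dd\m(y),\qquad
D_t(X,o)=\int_Xd(o,y)\,p_t(o,y)\,\dd\m(y).
\]
A probability measure $\nu$ on $\cR$ is \emph{stationary} if $\int Q_tF\,\dd\nu=\int F\,\dd\nu$ for all $F$ and $t$. The law of a stationary random $n$-manifold with $\Ric\geqslant-(n-1)$ is an example, with $N=n$. By stationarity and the triangle inequality, $t\mapsto\int D_t\,\dd\nu$ is subadditive. So the drift is given by
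\begin{equation}\label{infimum}
\ell(\nu)=\lim_{t\to\infty}\frac1t\int D_t\,\dd\nu=\inf_{t>0}\frac1t\int D_t\,\dd\nu .
\end{equation}

\begin{lemma}\label{compact}
The stationary measures form a weakly compact set, on which $\ell$ is upper semi-continuous.
\end{lemma}

\begin{proof}
If $(X_i,o_i)\to(X,o)$ and $y_i\to y$, then $(X_i,y_i)\to(X,y)$. So by (c), $Q_t$ preserves continuous functions, and stationarity is a closed condition. Also by (c), $D_t$ is continuous. Thus \eqref{infimum} expresses $\ell$ as an infimum of continuous functions.
\end{proof}

\section{New results}\label{new}

\subsection{Stationary spaces of maximal drift}

For an integer $0\leqslant k\leqslant N-1$ let $Y_k=W(\R^k)$. This is $\HH^{k+1}$, or the line if $k=0$, with its volume weighted by $e^{(N-1-k)s}$. Since $\nabla^2s=g-\dd s^2$, its $N$-dimensional Bakry--\'Emery tensor is
\[
-kg-(N-1-k)(\nabla^2s+\dd s^2)=-(N-1)g .
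\]
So $Y_k$ is an $\mathrm{RCD}(-(N-1),N)$ space. The isometries $(s,y)\mapsto(s+c,e^{-c}y+y_0)$ act transitively and multiply the measure by constants. Hence $Y_k$ defines a single point of $\cR$, whatever base point is chosen. Write $\mathcal Y\subset\cR$ for the finite set of these points.

\begin{theorem}\label{classification}
Every stationary measure $\nu$ on $\cR$ has $\ell(\nu)\leqslant N-1$. Equality holds if and only if $\nu(\mathcal Y)=1$.
\end{theorem}

We start with the inequality. For $z\in X$ set
\[
w_z=\log(1+\cosh r),\qquad r=d(z,\cdot).
\]
This function is $1$-Lipschitz. It satisfies $|w_z-r|\leqslant\log2$, and $w_z-r\to-\log 2$ as $r\to\infty$. By (d) and the chain rule,
\[
\Delta w_z\leqslant\frac{1+(N-1)\cosh r}{1+\cosh r}\leqslant N-1
\]
on all of $X$; here we use $N\geqslant2$. The Gaussian bound in (b) allows us to integrate this against the heat kernel, giving
\begin{equation}\label{super}
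P_tw_z\leqslant w_z+(N-1)t .
\end{equation}
Taking $z=o$ shows that $\ell(\nu)\leqslant N-1$.

On $Y_k$ the coordinate $s$ is $1$-Lipschitz and $P_ts=s+(N-1)t$, so $D_t(Y_k)\geqslant(N-1)t$. Thus every probability measure on $\mathcal Y$ is stationary with drift $N-1$. The converse takes two steps.

\subsubsection*{Step 1. Every space in the support is a warped product}

\begin{proposition}\label{support}
Let $\nu$ be stationary with $\ell(\nu)=N-1$, and let $(X,x)$ lie in the support of $\nu$. Then $X$ satisfies the hypothesis of Theorem~\ref{splitting}.
\end{proposition}

\begin{proof}
For two points $z,y$ of a space in $\cR$, define the defect
\[
e(z,y)=N-1+w_z(y)-P_1w_z(y).
\]
It is non-negative by \eqref{super}. Choose a space with base point $o$ according to $\nu$, and run Brownian motion from $o$. For each positive integer $J$,
\begin{equation}\label{doob}
w_o(B_J)=\log2+(N-1)J-\sum_{j=0}^{J-1}e(o,B_j)+Z_J,
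\qquad
Z_J=\sum_{j=0}^{J-1}\big(w_o(B_{j+1})-P_1w_o(B_j)\big).
\end{equation}
Here $Z_J$ is a martingale of mean zero. Since $w_o$ is $1$-Lipschitz, (b) gives $\E Z_J^2\leqslant CJ$.

By \eqref{infimum}, $\E\,w_o(B_J)\geqslant(N-1)J-\log2$. Taking expectations in \eqref{doob} therefore gives
\[
\sum_{j=0}^\infty\E\,e(o,B_j)\leqslant2\log2 .
\]
So $e(o,B_j)\to0$ in probability. Returning to \eqref{doob}, we see also that $w_o(B_j)/j\to N-1$ in probability, and hence $d(o,B_j)\to\infty$ in probability.

Let $\mathcal U$ be a neighbourhood of $(X,x)$. The probability that the random space, based at $B_j$, lies in $\mathcal U$ is $\nu(\mathcal U)$. This is positive and independent of $j$. Shrinking $\mathcal U$ and taking $j$ large, we find spaces $X_i$ and points $x_i,z_i\in X_i$ with
\[
(X_i,x_i)\to(X,x),\qquad e(z_i,x_i)\to0,\qquad d(z_i,x_i)\to\infty .
\]
After passing to a subsequence, the functions $w_{z_i}-w_{z_i}(x_i)$ converge locally uniformly to a $1$-Lipschitz function $u$ on $X$ with $u(x)=0$.

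The functions $d(z_i,\cdot)-d(z_i,x_i)$ have the same limit. Taking limits of geodesics running to $z_i$, we see that for any $y\in X$ and $\rho>0$ there is $y'$ with $d(y,y')=\rho$ and $u(y')=u(y)-\rho$. By (a), $|\nabla u|=1$ almost everywhere.

Next, (c) and \eqref{super} give
\[
P_tu\leqslant u+(N-1)t\quad\text{on }X,\qquad P_1u(x)=N-1 .
\]
So for $0<t<1$,
\[
N-1=P_{1-t}(P_tu)(x)\leqslant P_{1-t}u(x)+(N-1)t\leqslant N-1 .
\]
Equality holds throughout. As the heat kernel is positive, this forces $P_tu=u+(N-1)t$ everywhere. If $\phi$ is compactly supported, with $\phi$ and $\Delta\phi$ bounded, then
\[
(N-1)t\int\phi\,\dd\m=\int u\,(P_t\phi-\phi)\,\dd\m=\int_0^t\!\!\int(P_\sigma u)\,\Delta\phi\,\dd\m\,\dd\sigma .
\]
Dividing by $t$ and letting $t\to0$ gives $-\int\langle\nabla u,\nabla\phi\rangle\,\dd\m=(N-1)\int\phi\,\dd\m$. Such $\phi$ are dense among compactly supported Sobolev functions, so $\Delta u=N-1$.
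\end{proof}

\subsubsection*{Step 2. Brownian motion on a warped product}

Fix a metric on $\cR$ bounded by $1$, and let $F\colon\cR\to[0,1]$ be the distance to $\mathcal Y$.

\begin{proposition}\label{escape}
Let $(X,o)\in\cR$, where $X=W(X')$ and $X'$ is an $\mathrm{RCD}(0,N)$ space. Then $Q_tF(X,o)\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
If $X'$ is a point then $X=Y_0$ and there is nothing to prove. Otherwise we first claim that
\begin{equation}\label{vertical}
\lim_{s\to+\infty}F\big(X,(s,y)\big)=0\qquad\text{for $\m'$-almost every }y\in X'.
\end{equation}
Let $e^sX'$ denote $X'$ with distances multiplied by $e^s$. Translation in the $\R$ factor identifies $(X,(s,y))$ with $(W(e^sX'),(0,y))$ as an element of $\cR$. By (e), for almost every $y$ the spaces $(e^sX',y)$, with renormalised measures, converge to some $\R^k$. Formula \eqref{distance} and the product form of the measure then show that $(X,(s,y))\to W(\R^k)$. The limit belongs to $\cR$, so its dimension $k+1$ is at most $N$. This proves \eqref{vertical}.

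Next we describe the heat flow on $X$, using primes for objects on $X'$. By Gigli--Han \cite{GH}, the Dirichlet form of $X$ is
\[
f\longmapsto\int_\R\int_{X'}\big(|\partial_sf|^2+e^{-2s}|\nabla'f|^2\big)\,\dd\m'\,e^{(N-1)s}\dd s,
\]
defined on all $L^2$ functions for which these derivatives exist and the integral is finite. The spectral theorem for $-\Delta'$ decomposes its generator as a direct integral of the operators
\[
\partial_s^2+(N-1)\partial_s-\mu e^{-2s},\qquad\mu\geqslant0 .
\]
Write $o=(s_0,y_0)$. Let $S_t$ be the diffusion on $\R$ generated by $\partial_s^2+(N-1)\partial_s$ and started at $s_0$, and put $\tau_t=\int_0^te^{-2S_\sigma}\dd\sigma$. Applying the Feynman--Kac formula for each $\mu$ gives the usual skew-product formula
\[
P_t(f\otimes h)(s_0,y_0)=\E\big[f(S_t)\,P'_{\tau_t}h(y_0)\big]
\]
for continuous, compactly supported $f$ and $h$. This holds first for almost every $(s_0,y_0)$, and then for all by continuity. Such products determine the heat kernel measure, so
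\[
Q_tF(X,o)=\E\int_{X'}F\big(X,(S_t,y)\big)\,p'_{\tau_t}(y_0,y)\,\dd\m'(y).
\]

Almost surely $S_t/t\to N-1>0$, and so $\tau_t$ increases to a limit $\tau\in(0,\infty)$. For such a path, the integral over $X'$ is at most
\[
\int_{X'}F\big(X,(S_t,y)\big)\,p'_\tau(y_0,y)\,\dd\m'(y)
+\big\|p'_{\tau_t}(y_0,\cdot)-p'_\tau(y_0,\cdot)\big\|_{L^1}.
\]
The first term tends to zero by \eqref{vertical} and dominated convergence. The second tends to zero by Scheff\'e's lemma. Since $F\leqslant1$, the expectation tends to zero as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
It remains to treat a stationary $\nu$ with $\ell(\nu)=N-1$. By Proposition~\ref{support}, Theorem~\ref{splitting} and Proposition~\ref{escape}, $Q_tF\to0$ at every point of the support of $\nu$. Hence $\int F\,\dd\nu=\int Q_tF\,\dd\nu\to0$, and $\nu(\mathcal Y)=1$.
\end{proof}

\subsection{Ruling out collapse}

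For $k<n-1$, the space $Y_k$ is a limit of quotients of $\HH^n$ by groups of parabolic translations. So it cannot be excluded by any argument about limits of individual manifolds. We must use the stationarity of the approximating sequence.

To this end, define
\[
A(X,o)=\int_X\log\frac{\m(B(y,1))}{\m(B(o,1))}\;p_1(o,y)\,\dd\m(y).
\]
By Bishop--Gromov, the logarithm is at most $C(N)(1+d(o,y))$ in absolute value. Since spheres have measure zero, (c) shows that $A$ is continuous on $\cR$. On $Y_k$, the unit ball about $(s,y)$ has measure proportional to $e^{(N-1-k)s}$. It follows that
\begin{equation}\label{A-model}
A(Y_k)=(N-1-k)(N-1).
\end{equation}

\begin{lemma}\label{balanced}
Let $N=n$. If $\nu$ is the law of a stationary random $n$-manifold, then $\int A\,\dd\nu=0$.
\end{lemma}

\begin{proof}
On a manifold the measure has a preferred normalisation, so $f(M,o)=\log\Vol B(o,1)$ is a well-defined real random variable. We have
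\[
\int A\,\dd\nu=\E\big[f(M,B_1)-f(M,o)\big].
\]
This difference is integrable, although $f$ need not be. Let $f_L=\max\{-L,\min\{f,L\}\}$. By stationarity, $f_L(M,B_1)-f_L(M,o)$ has mean zero. It is dominated by $|f(M,B_1)-f(M,o)|$, so we may let $L\to\infty$.
\end{proof}

We can now answer Question~\ref{question}.

\begin{theorem}\label{stability}
For every $n\geqslant2$ and $\epsilon>0$ there is $\delta=\delta(n,\epsilon)>0$ with the following property. Let $(M,o)$ be a stationary random $n$-manifold with $\Ric\geqslant-(n-1)$ and drift $\ell\geqslant n-1-\delta$. Then $o$ is $\epsilon$-hyperbolic with probability at least $1-\epsilon$. If $\ell=n-1$, then $M$ is almost surely isometric to $\HH^n$.
\end{theorem}

\begin{proof}
Take $N=n$, and let $\nu_i$ be laws of stationary random $n$-manifolds with $\Ric\geqslant-(n-1)$ and $\ell(\nu_i)\to n-1$. We claim that $\nu_i$ converges to the point mass at $\HH^n=Y_{n-1}$.

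Let $\nu$ be any subsequential limit. By Lemma~\ref{compact}, it is stationary and $\ell(\nu)\geqslant n-1$. So by Theorem~\ref{classification} it is concentrated on $\mathcal Y$. Since $A$ is continuous, Lemma~\ref{balanced} and \eqref{A-model} give
\[
0=\int A\,\dd\nu=(n-1)\sum_{k=0}^{n-1}(n-1-k)\,\nu(\{Y_k\}).
\]
Hence $\nu(\{Y_{n-1}\})=1$, which proves the claim. Applied to a constant sequence, it gives the last sentence of the theorem.

By Colding's volume convergence theorem \cite{Colding}, volumes of balls converge whenever pointed $n$-manifolds with $\Ric\geqslant-(n-1)$ converge to $\HH^n$. So $\HH^n$ has an open neighbourhood $\mathcal U\subset\cR$ in which the base point of every $n$-manifold is $\epsilon$-hyperbolic. If no $\delta$ existed, there would be a sequence $\nu_i$ as above with $\nu_i(\mathcal U)<1-\epsilon$. This contradicts the claim.
\end{proof}

\subsection{Entropy, spectrum and covers}

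For any pointed manifold with $\Ric\geqslant-(n-1)$, put
\[
\beta(M,o)=\liminf_{t\to\infty}\frac{H(t)}t,\qquad H(t)=-\int_Mp_t(o,y)\log p_t(o,y)\,\dd y .
\]
Since $p_t(o,\cdot)\leqslant\sup p_1(o,\cdot)$ for $t\geqslant1$, we have $\beta\geqslant0$. The next inequalities are classical for covers of closed manifolds. We include a proof because we make no assumption of bounded geometry.

\begin{lemma}\label{inequalities}
A stationary random $n$-manifold with $\Ric\geqslant-(n-1)$ satisfies
\[
\E\,\beta\leqslant(n-1)\ell\qquad\text{and}\qquad4\,\E\,\lambda_0\leqslant(n-1)\ell .
\]
\end{lemma}

\begin{proof}
Let $L(M,o)=\liminf D_t(M,o)/t$. By Fatou's lemma $\E L\leqslant\ell$. So it suffices to bound $\beta$ and $4\lambda_0$ by $(n-1)L$ on a fixed pointed manifold.

For $c>n-1$ the function $e^{-cd(o,\cdot)}$ is integrable, by Bishop's inequality. Jensen's inequality gives
\[
H(t)\leqslant cD_t+\log\int_Me^{-cd(o,y)}\dd y .
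\]
Letting $t\to\infty$ and then $c\to n-1$, we obtain $\beta\leqslant(n-1)L$.

For $q>1$, the Stroock--Varopoulos inequality gives $\|P_t\|_{L^q\to L^q}\leqslant e^{-4(q-1)\lambda_0t/q^2}$. The function $p_1(o,\cdot)$ is bounded and integrable, so it lies in $L^q$. By the inequalities of H\"older and Bishop,
\[
\int_{B(o,at)}p_{t+1}(o,y)\,\dd y\leqslant C\exp\left(\frac{q-1}q\Big((n-1)a-\frac{4\lambda_0}q\Big)t\right).
\]
If $0<(n-1)a<4\lambda_0$ and $q$ is close enough to $1$, the right-hand side tends to zero. Then $L\geqslant a$. Hence $4\lambda_0\leqslant(n-1)L$.
\end{proof}

\begin{corollary}\label{covers}
Theorem~\ref{stability} remains true if $\ell$ is replaced by $\E\beta/(n-1)$ or by $4\E\lambda_0/(n-1)$.

In particular, let $M_0$ be a complete $n$-manifold of finite volume with $\Ric\geqslant-(n-1)$, and let $M\to M_0$ be a regular cover. Suppose that $M$ has drift at least $n-1-\delta(n,\epsilon)$, or that
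\[
4\lambda_0(M)\geqslant(n-1)\big(n-1-\delta(n,\epsilon)\big).
\]
Then the points of $M_0$ whose lifts are $\epsilon$-hyperbolic have total volume at least $(1-\epsilon)\Vol(M_0)$.
\end{corollary}

\begin{proof}
The first statement follows from Lemma~\ref{inequalities}. For the second, let $o$ be a lift of a uniformly distributed point of $M_0$. As the cover is regular, the pointed isometry class of $(M,o)$ does not depend on the lift. Brownian motion on $M$ projects to Brownian motion on $M_0$, which preserves the volume measure. So $(M,o)$ is stationary, and Theorem~\ref{stability} and the first statement apply.
\end{proof}

\end{document}
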